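\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\CO{\mathcal O}
\def\bs{\boldsymbol}
\def\too{\longrightarrow}
\let\phi=\varphi

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Extremal holomorphically contractible families]
{Extremal holomorphically contractible families via a preorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32F45, 32U35}

\begin{abstract}
We give a short proof of the theorem of M.~Jarnicki, W.~Jarnicki, and P.~Pflug
(Theorem \ref{T}) describing the least and the greatest generalized
holomorphically contractible family. Such families are increasing functions on
a preordered set. Both extremal families come out of one argument, which uses
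the Schwarz--Pick inequality once.
\end{abstract}

\maketitle

\section{Introduction. Main result.}

Let $E$ be the unit disc, let
$m_E(a,z):=\bigl|\frac{z-a}{1-\overline az}\bigr|$ for $a,z\in E$, and let
$\RR_+:=[0,+\infty)$. The letters $G$, $D$ stand for domains in spaces $\CC^n$
of any dimension. Classically, a {\it holomorphically contractible family}
assigns to each $G$ a function $G\times G\too\RR_+$ in such a way that $E$
receives $m_E$ and no holomorphic mapping increases the values
(cf.~\cite{Har}, \cite{JP}, \S\,4.1). Every such family lies between two
particular ones:

\smallskip
$\bullet$ the {\it M\"obius pseudodistance}
$$
c_G^\ast(a,z):=\sup\{m_E(f(a),f(z)): f\in\CO(G,E)\},
$$

$\bullet$ the {\it Lempert function}
$$
\widetilde k_G^\ast(a,z):=\inf\{m_E(\mu,\lambda):
\phi\in\CO(E,G),\ \phi(\mu)=a,\ \phi(\lambda)=z\}.
$$

For the Green function with several poles (cf.~\cite{Lel}), the point $a$ is
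replaced by a {\it weight}, i.e.~an arbitrary function $\bs p:G\too\RR_+$.
Axioms for this situation were proposed in \cite{JJP}. To state them, for
$\bs p:E\too\RR_+$ and $\lambda\in E$ put
$$
L(E,\bs p,\lambda):=\prod_{\mu\in E}[m_E(\mu,\lambda)]^{\bs p(\mu)},\qquad
U(E,\bs p,\lambda):=\inf_{\mu\in E}[m_E(\mu,\lambda)]^{\bs p(\mu)}.
$$
A product of numbers from $[0,1]$ means the infimum of its finite subproducts.
We agree that $\tau^0:=1$ and $\tau^{+\infty}:=0$ for $0\leq\tau<1$, and that
$\sup\varnothing:=0$, $\inf\varnothing:=1$.

\begin{Definition}[\cite{JJP}, Definition 1.1]\label{Def}
Functions $d_G:\RR_+^G\times G\too\RR_+$, one for each domain $G$, form a
{\it generalized holomorphically contractible family} if
\begin{itemize}
\item[(E)] $L(E,\bs p,\lambda)\leq d_E(\bs p,\lambda)\leq U(E,\bs p,\lambda)$
for all $\bs p\in\RR_+^E$, $\lambda\in E$,
\item[(H)] $d_D(\bs q,F(z))\leq d_G(\bs q\circ F,z)$ for all $F\in\CO(G,D)$,
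$\bs q\in\RR_+^D$, $z\in G$,
\item[(M)] $d_G(\bs q,\cdot)\leq d_G(\bs p,\cdot)$ for all
$\bs p,\bs q\in\RR_+^G$ with $\bs p\leq\bs q$.
\end{itemize}
\end{Definition}

Our aim is a simpler proof of the following result.

\begin{Theorem}[\cite{JJP}, Theorem 1.2]\label{T}
There are generalized holomorphically contractible families $(d_G^{\min})_G$
and $(d_G^{\max})_G$ such that $d_G^{\min}\leq d_G\leq d_G^{\max}$ for every
generalized holomorphically contractible family $(d_G)_G$ and every $G$.
Explicitly,
\begin{align}
d_G^{\min}(\bs p,z)
&=\sup\Big\{\prod_{\mu\in f(G)}[m_E(\mu,f(z))]^{\sup\bs p(f^{-1}(\mu))}:
f\in\CO(G,E)\Big\}\label{min1}\\
&=\sup\Big\{\prod_{\mu\in f(G)}|\mu|^{\sup\bs p(f^{-1}(\mu))}:
f\in\CO(G,E),\ f(z)=0\Big\},\label{min2}\\
d_G^{\max}(\bs p,z)
&=\inf\{[\widetilde k_G^\ast(a,z)]^{\bs p(a)}: a\in G\}\label{max1}\\
&=\inf\{|\mu|^{\bs p(\phi(\mu))}:
\phi\in\CO(E,G),\ \phi(0)=z,\ \mu\in E\}.\label{max2}
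\end{align}
\end{Theorem}

The only earlier proof we know is the original one (\cite{JJP}, \S\,3; we refer
to the arXiv version). It is already elementary. It takes the two formulae one
at a time, and for each it proves extremality and then checks the axioms. For
$d^{\max}$ the check relies on the contractibility of the Lempert function and
on its value for the disc. For $d^{\min}$ it compares products over the fibres
of two different functions. The verifications of (E) and (M) are left to the
reader.

In the proof below no axiom is checked on a formula. Axioms (H) and (M) merge
into monotonicity with respect to one preorder, and the extremal families are
defined from this preorder. Then (H) and (M) follow for both of them from
transitivity, and (E) follows for both from reflexivity and one inequality.
The formulae are read off at the end. Nothing about the Lempert function is
needed beyond its definition.

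The ingredients have known sources. Comparing a domain with the disc through
mappings in both directions goes back to Carath\'eodory and Kobayashi
(cf.~\cite{Har}). Extending a monotone function by a supremum from below or an
infimum from above is the order-theoretic case of Kan extension
(cf.~\cite{Mac}, Ch.~X, and \cite{AM}, \S\S\,1, 4); we use a variant with two
bounds, and prove what we need. The optimal weights in our Step 2 are those of
\cite{JJP}, \S\,3, Steps 1 and 3. Our contribution is the preorder, which turns
these extremality estimates into definitions and makes the separate
verifications unnecessary.

The preorder is introduced in \S\,2 and Theorem \ref{T} is proved in \S\,3.
The remarks in \S\,4 are not needed for the proof.

\section{Basic properties of the preorder.}

Let $X$ be the set of all triples $(G,\bs p,z)$ with $\bs p\in\RR_+^G$,
$z\in G$, and let $S\subset X$ consist of the triples with $G=E$. Thus $L$ and
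$U$ are functions $S\too[0,1]$, and a system $(d_G)_G$ is a single function
$d:X\too\RR_+$. Write
$$
(D,\bs q,w)\preceq(G,\bs p,z)
$$
if there is an $F\in\CO(G,D)$ with $F(z)=w$ and $\bs p\leq\bs q\circ F$.
Identity mappings show that $\preceq$ is reflexive, and compositions show that
it is transitive. Call $d$ {\it increasing} if $x\preceq y$ implies
$d(x)\leq d(y)$.

\begin{Lemma}\label{A}
A function $d:X\too\RR_+$ satisfies {\rm (H)} and {\rm (M)} if and only if it
is increasing.
\end{Lemma}

\begin{proof}
If $\bs p\leq\bs q\circ F$, then (H) and (M) give
$d_D(\bs q,F(z))\leq d_G(\bs q\circ F,z)\leq d_G(\bs p,z)$. Conversely, (H) is
the case $\bs p=\bs q\circ F$ of monotonicity, and (M) is the case
$F=\operatorname{id}$.
\end{proof}

\begin{Lemma}\label{B}
If $s,t\in S$ and $s\preceq t$, then $L(s)\leq U(t)$.
\end{Lemma}

\begin{proof}
Write $t=(E,\bs p,\lambda)$ and $s=(E,\bs q,h(\lambda))$, where $h\in\CO(E,E)$
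and $\bs p\leq\bs q\circ h$. The product $L(s)$ does not exceed any of its
factors. Hence, by the Schwarz--Pick inequality
$m_E(h(\mu),h(\lambda))\leq m_E(\mu,\lambda)$,
\[
L(s)\leq[m_E(h(\mu),h(\lambda))]^{\bs q(h(\mu))}
\leq[m_E(\mu,\lambda)]^{\bs p(\mu)},\quad\mu\in E.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T}.}

For $x\in X$ define
$$
d^{\min}(x):=\sup\{L(s): s\in S,\ s\preceq x\},\qquad
d^{\max}(x):=\inf\{U(t): t\in S,\ x\preceq t\}.
$$
The second set is non-empty, since a constant mapping gives
$x\preceq(E,\bs 0,0)$.

\medskip

{\bf Step 1.} {\it $d^{\min}$ and $d^{\max}$ are the least and the greatest
generalized holomorphically contractible family.}

\begin{proof}
By transitivity both functions are increasing, so they satisfy (H) and (M) by
Lemma \ref{A}. Transitivity and Lemma \ref{B} give $d^{\min}\leq d^{\max}$.
Hence, by reflexivity,
$$
L\leq d^{\min}\leq d^{\max}\leq U\quad\text{on }S,
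$$
which is (E) for both. If $d$ is any generalized holomorphically contractible
family and $s\preceq x\preceq t$ with $s,t\in S$, then (E) and Lemma \ref{A}
give $L(s)\leq d(s)\leq d(x)$ and $d(x)\leq d(t)\leq U(t)$. Thus
$d^{\min}\leq d\leq d^{\max}$.
\end{proof}

{\bf Step 2.} {\it Formulae \eqref{min1}--\eqref{max2} hold.}

\begin{proof}
Fix $x=(G,\bs p,z)$. Since $L$ and $U$ decrease as the weight grows, we only
have to choose the best weight for each mapping.

The triples $s\preceq x$ in $S$ are the $(E,\bs q,f(z))$ with $f\in\CO(G,E)$
and $\bs q(\mu)\geq\sup\bs p(f^{-1}(\mu))$ for $\mu\in f(G)$. Fix $f$. If these
suprema are finite, the least such $\bs q$ equals them on $f(G)$ and vanishes
elsewhere; for it, $L(s)$ is the product in \eqref{min1}. Otherwise there is no
such $\bs q$, and that product is $0$. This proves \eqref{min1}.

The triples $t\succeq x$ in $S$ are the $(E,\bs r,\lambda)$ with
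$\phi(\lambda)=z$ and $\bs r\leq\bs p\circ\phi$ for some $\phi\in\CO(E,G)$.
The greatest such $\bs r$ is $\bs p\circ\phi$, so
\begin{equation}\label{max3}
d^{\max}(x)=\inf\{[m_E(\mu,\lambda)]^{\bs p(\phi(\mu))}:
\phi\in\CO(E,G),\ \mu,\lambda\in E,\ \phi(\lambda)=z\}.
\end{equation}
Grouping the terms by the point $a=\phi(\mu)$ gives \eqref{max1}, because
$\tau\mapsto\tau^{\bs p(a)}$ is continuous and non-decreasing on $[0,1]$.

Finally, automorphisms of $E$ preserve $m_E$ and act transitively. Composing
with them, we may require $f(z)=0$ in \eqref{min1} and $\lambda=0$ in
\eqref{max3}. This gives \eqref{min2} and \eqref{max2}.
\end{proof}

\section{Remarks.}

\begin{Remark}
The optimal weights in Step 2 are integer valued whenever $\bs p$ is. So the
proof applies unchanged to the families with integer valued weights considered
in \cite{JJP}. It also applies when $G$ runs over any set of complex manifolds
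that includes $E$.
\end{Remark}

\begin{Remark}
The estimate $d^{\min}\leq d$ used only (H), (M), and the lower bound in (E).
By \eqref{max3}, the estimate $d\leq d^{\max}$ needs only the triples
$t=(E,\bs p\circ\phi,\lambda)$, and hence only (H) and the upper bound in (E).
These are the one-sided statements of \cite{JJP}, \S\,3, Steps 1 and 3.
\end{Remark}

\begin{Remark}
The Schwarz--Pick inequality, our only analytic tool, is itself contained in
Theorem \ref{T}. Indeed, let $d$ be any family as in Definition \ref{Def}, and
let $\chi_a$ be the characteristic function of $\{a\}$. By (E),
$d_E(\chi_a,\cdot)=m_E(a,\cdot)$. For $h\in\CO(E,E)$ we have
$(E,\chi_{h(a)},h(z))\preceq(E,\chi_a,z)$, so Lemma \ref{A} gives
$m_E(h(a),h(z))\leq m_E(a,z)$.
\end{Remark}

\end{document}
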